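\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Si}{\Sigma}
\newcommand{\vc}{{\vec{c}}}
\newcommand{\LS}{\Lambda_\Sigma}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{T-Duality of Toric Varieties and Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

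\begin{abstract}
Let $X_\Si$ be a nonsingular projective toric variety. Fang, Liu, Treumann and
Zaslow showed that the Lagrangian T-dual to an equivariant ample line bundle on
$X_\Si$ is a brane, isomorphic to the image of the bundle under their mirror
functor. We give a short proof. The Lagrangian is the graph of the gradient of a
convex function. Its tameness, its boundary at infinity and its Floer cohomology
with cotangent fibers all follow from the monotonicity of that gradient.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

This paper gives a short proof of the theorem of Fang, Liu, Treumann and Zaslow
\cite{FLTZ2} that equivariant homological mirror symmetry for toric varieties is
realized by T-duality. One global formula shows that the potential of the T-dual
Lagrangian is convex and definable. After that, the geometry of the toric
variety plays no further part.

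\subsection{Main Results}

Let $X_\Si$ be a complete toric variety with torus $T$ and character lattice
$M$. The coherent-constructible correspondence $\kappa$ of \cite{FLTZ1},
followed by the microlocalization $\mu$ of \cite{NZ,N}, is a quasi-equivalence
$$
\tau=\mu\circ\kappa:\Perf_T(X_\Si)\longrightarrow Fuk(T^*M_\bR;\LS).
$$
Theorems 1 and 2 of \cite{FLTZ2} record this composite and its nonequivariant
analogue. They are assembled there from results of other papers, and we do not
reprove those results. Our subject is \cite[Theorem 3]{FLTZ2}, the main theorem
whose proof is carried out in that paper. We prove it together with its
anti-ample counterpart \cite[Theorem 5.10]{FLTZ2}.

Call a hermitian metric \emph{admissible} if it is real analytic, is invariant
under the compact torus, and has nondegenerate curvature.

\begin{theo}[the mirror functor is T-duality]\label{main}
Suppose that $X_\Si$ is nonsingular and projective. Let $\cL_\vc$ be an
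equivariant ample line bundle with moment polytope $\Delta$, and let $h$ be an
admissible metric on it. Then the T-dual Lagrangians $\bL_{\vc,h}$ and
$\bL_{-\vc,h^{-1}}$ are objects of $Fuk(T^*M_\bR;\LS)$, and
$$
\bL_{\vc,h}\cong\mu(j_!\omega_{\Delta^\circ})\cong\tau(\cL_\vc),\qquad
\bL_{-\vc,h^{-1}}\cong\mu(j_*\bC_{-\Delta^\circ})\cong\tau(\cL_{-\vc}).
$$
\end{theo}

We also recover \cite[Corollary 3]{FLTZ2}.

\begin{coro}[T-dual Lagrangians generate]\label{generate}
For $X_\Si$ nonsingular and projective, the branes $\bL_{\vc,h}$ with $\cL_\vc$
ample generate $Fuk(T^*M_\bR;\LS)$.
\end{coro}

\subsection{Simple Example}

Take $\cO(1)$ on $\bP^1$ with the Fubini--Study metric and $\Delta=[0,1]$. The
potential is $f(y)=\frac12\log(1+e^{2y})$, and the T-dual is the increasing
curve $x=f'(y)$ in the $(x,y)$-plane. Its lower end approaches the line $x=0$
and its upper end approaches $x=1$.

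To compute morphisms from this curve to a fiber $x=q$, one pushes the top of the
fiber slightly to the right and the bottom slightly to the left. The result
meets the curve once if $0<q<1$. Otherwise it misses the curve, even when $q$ is
$0$ or $1$. So the corresponding sheaf has rank one on the open interval and
vanishes elsewhere. The general proof is the same.

\subsection{Relation to the work of others}

Theorem \ref{main} is due to Fang, Liu, Treumann and Zaslow, following work of
Fang on $\bP^n$ \cite{F}. Theirs is the only earlier proof we know. From it we
keep the list of brane conditions to be checked and the idea of testing against
cotangent fibers. Its four substantial steps are replaced as follows.

\begin{enumerate}
\item Tameness is deduced in \cite[Proposition 5.1]{FLTZ2} from bounds on second
and third derivatives in toric charts. We rotate coordinates by $45^\circ$,
which makes the Lagrangian a $1$-Lipschitz graph (Lemma \ref{tame}).
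\item The closure at infinity is found in \cite[Appendix A]{FLTZ2} through five
successive reformulations. We read off its definability from formula
\eqref{eqn:potential}, and locate its boundary by dividing one inequality by
$|y|$ (Lemma \ref{infinity}).
\item Intersections with boundary fibers are excluded in
\cite[Lemma 5.9]{FLTZ2} by estimates in a chart adapted to each face. We use
only that a unit vector cannot both point into a convex set and be an outward
normal to it (Lemma \ref{fibers}).
\item The brane is identified in \cite[Theorem 5.10]{FLTZ2} using a
triangulation, the resolution of the diagonal from \cite{N}, and brane duality.
We need only the statement of the microlocalization theorem, and recognize the
sheaf from its stalks.
\end{enumerate}

The tools are not new. The rotation is Minty's \cite{Mi}. The facts about
gradients of convex functions are classical \cite[Sections 24--26]{R}, and we
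prove the ones we need. The model potential in \eqref{eqn:potential} is the
familiar one behind the toric moment map \cite[Section 4.2]{Fu}. Step (4)
imitates Nadler's treatment of compact exact Lagrangians
\cite[Section 1.3]{N}.

Chan \cite{Ch} characterizes T-dual Lagrangians by growth conditions. Abouzaid
\cite{Ab} and Hanlon \cite{H} match Lagrangian sections with line bundles in
other models of the mirror category. For later approaches to the
coherent-constructible correspondence itself, see \cite{Z,Ku,Sh}.

\subsection{Outline}

Sections \ref{sec:notation} and \ref{sec:HMS} fix conventions and state the
results we quote. Section \ref{sec:tduality} describes the potential, and
Section \ref{sec:fukaya} proves Theorem \ref{main}. Corollary \ref{generate} is
proved in Appendix \ref{sec:generate}.

\section{Notation and Conventions}\label{sec:notation}

\subsection{Constructible sheaves}

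We write $Sh_c(Y)$ for the dg category of constructible complexes of
$\bC$-vector spaces on $Y$. Verdier duality is $\cD$, and $\bC_q$ is the
skyscraper at $q$. The letter $j$ denotes the inclusion of an open set $U$. The
\emph{standard} and \emph{costandard} sheaves of $U$ are $j_*\bC_U$ and
$j_!\omega_U=\cD(j_*\bC_U)$. If $U$ is oriented of dimension $n$, then
$\omega_U\cong\bC_U[n]$.

\subsection{Definable sets}\label{sec:definable}

\emph{Definable} means definable in the o-minimal structure
$\bR_{\mathrm{an},\exp}$, and $\cC$ is the corresponding analytic-geometric
category \cite{vM}. This is the category used in \cite{FLTZ2}, where it is
described as the smallest one containing the odd extension of $e^{-1/t}$.

We need the following facts from \cite{vM}. Semialgebraic sets, compact real
analytic submanifolds of $\bR^k$, and the functions $\exp$ and $\log$ are
definable. Definability is preserved by composition, differentiation, images and
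closures. A definable subset of $\bR^k$ is a $\cC$-set.

\subsection{Toric geometry}\label{sec:toric}

Let $N$ and $M$ be dual lattices of rank $n$. Dual bases identify both $N_\bR$
and $M_\bR$ with Euclidean space $\bR^n$. Points of
$T^*M_\bR=M_\bR\times N_\bR$ are written $(x,y)$.

From now on $X=X_\Si$ is nonsingular and projective. The rays of $\Si$ have
primitive generators $v_1,\dots,v_r$ and divisors $D_1,\dots,D_r$. Put
$$
\LS=\bigcup_{\sigma\in\Si}(\sigma^\perp+M)\times(-\sigma)\subset T^*M_\bR.
$$
For $\vc\in\bZ^r$, let $\cL_\vc=\cO_X(\sum c_iD_i)$, and let $s_\vc$ be its
canonical meromorphic section. Suppose that $\cL_\vc$ is ample. Then
$$
\Delta=\{x\in M_\bR\mid\langle x,v_i\rangle\ge -c_i\text{ for all }i\}
$$
is an $n$-dimensional lattice polytope, whose interior we denote by
$\Delta^\circ$. We use two standard facts \cite[Section 3.4]{Fu}.
\begin{itemize}
\item The sections $\chi^m s_\vc$, for $m\in\Delta\cap M$, are holomorphic and
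have no common zero.
\item For each $\sigma\in\Si$ there is $m_\sigma\in\Delta\cap M$ such that
$\langle m_\sigma,v_i\rangle=-c_i$ for all $v_i\in\sigma$.
\end{itemize}

\section{The Mirror Functor}\label{sec:HMS}

This section recalls the definition of the Fukaya category and the two theorems
that define $\tau$.

\subsection{The unwrapped Fukaya category}\label{sec:unwrapped}

We follow \cite{NZ} and \cite[Section 3.2]{FLTZ2}. Compactify the fibers by
$\iota(x,y)=(x,y/\sqrt{1+|y|^2})$. For $L\subset T^*M_\bR$, the boundary at
infinity $L^\infty$ consists of all limits of $(x_k,y_k/|y_k|)$ with
$(x_k,y_k)\in L$ and $|y_k|\to\infty$.

A \emph{brane} is a properly embedded Lagrangian $L\subset T^*M_\bR$ such that:
\begin{enumerate}
\item[(B1)] $L$ is exact, and carries a flat bundle, a grading and a relative
pin structure;
\item[(B2)] the projection of $L$ to $M_\bR$ is bounded;
\item[(B3)] the closure of $\iota(L)$ is a $\cC$-set;
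\item[(B4)] $L$ is tame, or more generally has a tame perturbation.
\end{enumerate}
Here $L$ is \emph{tame} if there are $\rho,C>0$ with the following property. For
every $p\in L$ the set $L\cap B(p,\rho)$ is contractible, and its points $p'$
satisfy $d_L(p,p')\le C\,d(p,p')$, where $d_L$ is the path distance in $L$. As
in \cite{FLTZ2}, we use the flat metric. The conical metric of \cite{NZ} is
treated in Remark \ref{conical}. The branes with $L^\infty\subset\LS^\infty$
generate the full subcategory $Fuk(T^*M_\bR;\LS)$.

By definition, morphisms and compositions among finitely many branes are
computed in $T^*Y$, where $Y=M_\bR/kM$ and $k$ is large. In particular, an
isomorphism between two branes can be checked in $T^*Y$.

Morphisms are defined after a perturbation which is the normalized geodesic flow
near infinity. Fix a smooth definable function $H:N_\bR\to[1,\infty)$ with
$$
H(y)=1\quad\text{for }|y|\le1,\qquad H(y)=|y|\quad\text{for }|y|\ge2.
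$$
Its gradient is bounded, and its Hamiltonian flow is
$$
\varphi_t(x,y)=(x+t\nabla H(y),\,y).
$$
To compute $hom(L_0,L_1)$, one flows both branes for a short time, $L_1$ for
longer than $L_0$. For branes of rank one, the complex therefore has one
generator for each point of
\begin{equation}\label{eqn:generators}
L_0\cap\varphi_t(L_1),\qquad t>0\text{ small},
\end{equation}
provided that this intersection is transverse.

\subsection{Microlocalization}

\begin{theorem}[{\cite{NZ,N}; see \cite[Sections 1.1--1.2]{N}}]\label{nz}
For a compact real analytic manifold $Y$ there is a quasi-equivalence
$\mu:Sh_c(Y)\to Fuk(T^*Y)$ with the following properties.
\begin{enumerate}
\item It sends $\bC_q$ to the fiber $T_q^*$ over $q$. It sends the standard and
costandard sheaves of an open $\cC$-set to its standard and costandard branes.
\item Let $\cS$ be a Whitney stratification of $Y$ by $\cC$-submanifolds. If $L$
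is a brane and every point of $L^\infty$ is conormal to a stratum, then
$L\cong\mu(F)$ for some $\cS$-constructible $F$.
\end{enumerate}
\end{theorem}

For compactly supported sheaves on $M_\bR$, the functor $\mu$ is obtained by
passing to a large torus $Y$ as above.

\subsection{The coherent-constructible correspondence}

\begin{theorem}[{\cite[Main Theorem and Section 3]{FLTZ1}}]\label{ccc}
There is a quasi-equivalence $\kappa$ from $\Perf_T(X)$ to the category of
compactly supported constructible sheaves on $M_\bR$ with singular support in
$\LS$. For $\cL_\vc$ ample,
$$
\kappa(\cL_\vc)\cong j_!\omega_{\Delta^\circ},\qquad
\kappa(\cL_{-\vc})\cong j_*\bC_{-\Delta^\circ}.
$$
\end{theorem}

\section{T-duality}\label{sec:tduality}

Fix an ample $\cL_\vc$ and an admissible metric $h$. This section extracts from
them everything that the proof will use.

\subsection{The T-dual Lagrangian}

The open orbit of $X$ has coordinates $e^{y_k+\sqrt{-1}\theta_k}$. On it the
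\emph{potential}
$$
f=-\log\|s_\vc\|_h
$$
is a function of $y\in N_\bR$ alone, and the curvature $F_h$ satisfies
\begin{equation}\label{eqn:curvature}
\sqrt{-1}\,F_h=\sum_{k,l}\frac{\partial^2f}{\partial y_k\partial y_l}\,
dy_k\wedge d\theta_l .
\end{equation}
The T-dual Lagrangians of $(\cL_\vc,h)$ and of its inverse are
\cite[Section 4]{FLTZ2}
$$
\bL_{\vc,h}=\{(\nabla f(y),y)\mid y\in N_\bR\},\qquad
\bL_{-\vc,h^{-1}}=\{(-\nabla f(y),y)\mid y\in N_\bR\}.
$$
We abbreviate them to $\bL_+$ and $\bL_-$.

\subsection{The potential of an ample line bundle}

\begin{proposition}[the potential is definable and convex]\label{potential}
The function $f$ is definable, its Hessian is positive definite, and $\nabla f$
is a diffeomorphism from $N_\bR$ onto $\Delta^\circ$.
\end{proposition}

\begin{proof}
The function $G=\sum_{m\in\Delta\cap M}\|\chi^ms_\vc\|_h^2$ is positive and real
analytic on all of $X$. Evaluating it at the point $e^y$ gives
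\begin{equation}\label{eqn:potential}
f(y)=\frac12\log\sum_{m\in\Delta\cap M}e^{2\langle m,y\rangle}
-\frac12\log G(e^y).
\end{equation}
Embed $X$ in a projective space. Embed the latter in a space of hermitian
matrices by sending each line to its orthogonal projector. The graph of $G$ is
then a compact analytic submanifold of a Euclidean space, and the inclusion
$(\bR_{>0})^n\subset X$ is semialgebraic. So $f$ is definable by
\eqref{eqn:potential}.

Let $\ell(y)=\max_{x\in\Delta}\langle x,y\rangle$. Since $\log G$ is bounded,
\eqref{eqn:potential} also shows that $f-\ell$ is bounded. Hence for
$x\in\Delta^\circ$ the function $f-\langle x,\cdot\rangle$ tends to $+\infty$ at
infinity and has a minimum. At that point $\nabla f=x$ and $\Hess f\ge0$. By
\eqref{eqn:curvature} the Hessian is nowhere degenerate, so it is positive
definite everywhere. Thus $\nabla f$ is an open embedding whose image contains
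$\Delta^\circ$.

Conversely, let $x$ be in the image. The convex function
$f-\langle x,\cdot\rangle$ has a critical point, so it is bounded below. The
homogeneous function $\ell-\langle x,\cdot\rangle$ is then bounded below, hence
nonnegative. This says that $x\in\Delta$. As the image is open, it equals
$\Delta^\circ$.
\end{proof}

Since $f$ is convex, $\bL_+$ is \emph{monotone}:
\begin{equation}\label{eqn:monotone}
\langle x-x',\,y-y'\rangle\ge0\qquad\text{for all }(x,y),(x',y')\in\bL_+ .
\end{equation}

\section{T-dual Lagrangians in the Fukaya Category}\label{sec:fukaya}

We now prove Theorem \ref{main}. Section \ref{sec:branes} shows that $\bL_\pm$
are objects, and Section \ref{sec:costandard} identifies them.

\subsection{The brane conditions}\label{sec:branes}

\begin{lemma}[tameness]\label{tame}
The Lagrangian $\bL_+$ is tame, with $C=\sqrt2$ and any $\rho$.
\end{lemma}

\begin{proof}
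Use the orthonormal coordinates $a=(x+y)/\sqrt2$ and $b=(x-y)/\sqrt2$, and write
$A=\Hess f$. The map $y\mapsto y+\nabla f(y)$ has invertible derivative $I+A$.
It is proper because $\nabla f$ is bounded, so it is a diffeomorphism of
$\bR^n$. Thus $\bL_+$ is a graph $b=\psi(a)$ over $\bR^n$. The derivative
$D\psi=(A-I)(A+I)^{-1}$ has norm less than $1$.

Lifting segments to the graph gives $d_{\bL_+}\le\sqrt2\,d$. For a unit vector
$\xi$ and $r\ge0$,
$$
\frac{d}{dr}\Bigl(r^2+|\psi(a+r\xi)-\psi(a)|^2\Bigr)
\ge 2r-2|\psi(a+r\xi)-\psi(a)|\ge0 .
$$
So every ball centered at $(a,\psi(a))$ meets $\bL_+$ in the graph over a set
that is star-shaped about $a$.
\end{proof}

\begin{remark}\label{conical}
If one prefers the conical metric of \cite{NZ}, a tame perturbation of $\bL_\pm$
is given by the graphs of $\pm\nabla f_s$, where
$$
f_s(y)=H(sy)\,f\bigl(y/H(sy)\bigr),\qquad s\ge0 .
$$
This is a smooth definable family with $f_0=f$, and $f_s=f$ for $|y|\le1/s$. For
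$|y|\ge2/s$ the function $f_s$ is homogeneous of degree one. So for $s>0$ the
graph is, outside a compact set, the cone on a compact smooth Legendrian. It is
tame because dilations are homotheties of the conical metric near infinity.

The perturbation is also uniformly small. With $z=y/H(sy)$ we have
$$
\nabla f_s(y)=\nabla f(z)+s\bigl(f(z)-\langle\nabla f(z),z\rangle\bigr)
(\nabla H)(sy),
$$
and $\inf(f-\ell)\le f(z)-\langle\nabla f(z),z\rangle\le f(0)$.
\end{remark}

\begin{lemma}[directions at infinity are outward normals]\label{infinity}
If $(q,u)\in\bL_+^\infty$, then $q\in\Delta$ and
\begin{equation}\label{eqn:normal}
\langle x-q,u\rangle\le0\qquad\text{for all }x\in\Delta .
\end{equation}
Consequently $u$ is conormal to the open face of $\Delta$ containing $q$, and
$(q,u)\in\LS$.
\end{lemma}

\begin{proof}
Choose $(x_k,y_k)\in\bL_+$ with $x_k\to q$, $|y_k|\to\infty$ and
$y_k/|y_k|\to u$. Then $q\in\Delta$. Any $x\in\Delta^\circ$ lies under a point
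$(x,y)\in\bL_+$. Divide the inequality $\langle x_k-x,y_k-y\rangle\ge0$ of
\eqref{eqn:monotone} by $|y_k|$ and pass to the limit. This gives
\eqref{eqn:normal} on $\Delta^\circ$, and hence on $\Delta$. So $q$ maximizes
$\langle\cdot,u\rangle$ on its open face, and $u$ is conormal to that face.

Let $\sigma\in\Si$ contain $-u$ in its relative interior, and write
$-u=\sum_{v_i\in\sigma}a_iv_i$ with all $a_i>0$. Taking $x=m_\sigma$ in
\eqref{eqn:normal} gives
$$
\sum_{v_i\in\sigma}a_i\langle q-m_\sigma,v_i\rangle\le0 .
$$
Each term is nonnegative because $q\in\Delta$, so each term vanishes. Therefore
$(q,u)\in(\sigma^\perp+m_\sigma)\times(-\sigma)$.
\end{proof}

\begin{proposition}[the T-duals are objects]\label{object}
Both $\bL_+$ and $\bL_-$ are objects of $Fuk(T^*M_\bR;\LS)$.
\end{proposition}

\begin{proof}
Each is the graph of an exact form on $N_\bR$, hence a properly embedded
contractible Lagrangian. This gives (B1), with the trivial line bundle. For
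$\bL_+$, conditions (B2) and (B3) follow from Proposition \ref{potential}, since
$\iota$ is semialgebraic. Condition (B4) is Lemma \ref{tame}, and
$\bL_+^\infty\subset\LS^\infty$ by Lemma \ref{infinity}. The linear isometry
$(x,y)\mapsto(-x,y)$ preserves $\LS$ and carries these properties over to
$\bL_-$.
\end{proof}

The brane structures are unique up to a shift of grading, which must be fixed
for Theorem \ref{main} to have a meaning. Put $q_0=\nabla f(0)\in\Delta^\circ$.
The Lagrangian $\bL_\pm$ meets the fiber over $\pm q_0$ only at $(\pm q_0,0)$.
The intersection is transverse because $\Hess f$ is invertible. We give $\bL_+$
the costandard grading and $\bL_-$ the standard grading. That is, this point has
degree $n$ as a morphism $\bL_+\to T^*_{q_0}$, respectively
$T^*_{-q_0}\to\bL_-$, just as it does for costandard and standard branes.

\subsection{Identification with costandard and standard branes}
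\label{sec:costandard}

By \eqref{eqn:generators}, the generators of $hom(\bL_+,T_q^*)$ are the
solutions $y$ of
\begin{equation}\label{eqn:intersection}
\nabla f(y)=q+t\nabla H(y).
\end{equation}
The generators of $hom(T^*_{-q},\bL_-)$ are the solutions of
$-q=-\nabla f(y)+t\nabla H(y)$, which is the same equation.

\begin{lemma}[intersections with fibers]\label{fibers}
Suppose that $q=q_0$ or that $q\notin\Delta^\circ$. For all sufficiently small
$t>0$, equation \eqref{eqn:intersection} has only the solution $y=0$ in the
first case, and no solution in the second.
\end{lemma}

\begin{proof}
For $|y|\le1$ the equation reads $\nabla f(y)=q$. So by Proposition
\ref{potential} it is enough to rule out solutions with $|y|\ge1$. Suppose that
there are such solutions $y_k$ for positive times $t_k\to0$. Then
$x_k=\nabla f(y_k)$ tends to $q$.

A limit point $y$ of the $y_k$ would satisfy $\nabla f(y)=q$ and $|y|\ge1$,
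which is impossible in both cases. Hence $|y_k|\to\infty$. After passing to a
subsequence, $u_k=y_k/|y_k|$ tends to a unit vector $u$, and
$(q,u)\in\bL_+^\infty$. For large $k$, equation \eqref{eqn:intersection} says
that $x_k-q=t_ku_k$. Putting $x=x_k$ in \eqref{eqn:normal} gives
$\langle u_k,u\rangle\le0$. This contradicts $u_k\to u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{object} and Theorem \ref{ccc}, it remains to show that
$\bL_+\cong\mu(j_!\omega_{\Delta^\circ})$ and
$\bL_-\cong\mu(j_*\bC_{-\Delta^\circ})$. We work on a large torus
$Y=M_\bR/kM$ in which $\Delta$ embeds. Let $\cS$ be the stratification of $Y$ by
$Y\setminus\Delta$ and the open faces of $\Delta$, including $\Delta^\circ$. By
Lemma \ref{infinity} and Theorem \ref{nz}, there is an $\cS$-constructible $F$
with $\bL_+\cong\mu(F)$. Its stalks satisfy
$$
(F_q)^\vee\cong hom(F,\bC_q)\cong hom(\bL_+,T_q^*).
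$$

Only the finitely many lifts of $q$ near $\Delta$ can contribute generators to
the last complex, and we apply Lemma \ref{fibers} to each of them. If
$q\notin\Delta^\circ$ there is no generator. If $q=q_0$ the only one is
$(q_0,0)$. The flow $\varphi_t$ is the identity near this point, so it is
transverse and of degree $n$. Therefore
\begin{equation}\label{eqn:stalks}
F_q=0\quad\text{for }q\notin\Delta^\circ,\qquad F_{q_0}\cong\bC[n].
\end{equation}
The first condition says that $j_!j^*F\to F$ is an isomorphism. The cohomology
sheaves of $j^*F$ are locally constant on the contractible stratum
$\Delta^\circ$, so the second gives $j^*F\cong\bC_{\Delta^\circ}[n]$. Hence
$F\cong j_!\omega_{\Delta^\circ}$.

In the same way $\bL_-\cong\mu(F')$, where $F'$ is constructible for the
reflected stratification $-\cS$. Now
$$
\bigl((\cD F')_{-q}\bigr)^\vee\cong hom(\bC_{-q},F')\cong hom(T^*_{-q},\bL_-),
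$$
and the generators are again given by \eqref{eqn:intersection}. So $\cD F'$
satisfies \eqref{eqn:stalks} with $-\Delta^\circ$ and $-q_0$ in place of
$\Delta^\circ$ and $q_0$. It follows that
$\cD F'\cong j_!\omega_{-\Delta^\circ}$, that is,
$F'\cong j_*\bC_{-\Delta^\circ}$.
\end{proof}

\appendix

\section{Generation by Ample Line Bundles}\label{sec:generate}

Since $\tau$ is a quasi-equivalence, Corollary \ref{generate} follows from
Theorem \ref{main} and the statement below. It is proved in
\cite[Appendix B]{FLTZ2} by way of equivariant K-theory. Two standard
resolutions are enough.

\begin{proposition}
Equivariant ample line bundles generate $\Perf_T(X)$ under shifts and cones.
\end{proposition}

\begin{proof}
In Cox's presentation \cite{Co}, $X$ is the quotient of an open subset of
$\bC^r$ by the free action of the kernel of $(\bC^*)^r\to T$. So every
equivariant coherent sheaf on $X$ comes from a finitely generated
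$\bZ^r$-graded module over $\bC[z_1,\dots,z_r]$. By Hilbert's syzygy theorem, it
has a finite resolution by sums of equivariant line bundles.

Given an equivariant line bundle $\cL$, choose an equivariant ample $\cA$ such
that $\cL\otimes\cA$ is ample. Put $V=H^0(X,\cA)^*$, which is a sum of
characters of $T$. Since $\cA$ is globally generated, the equivariant Koszul
complex
$$
0\to\cL\to V\otimes\cL\otimes\cA\to
{\textstyle\bigwedge^2}V\otimes\cL\otimes\cA^{2}\to\cdots\to
{\textstyle\bigwedge^{\dim V}}V\otimes\cL\otimes\cA^{\dim V}\to0
$$
is exact. Every term after $\cL$ is a sum of equivariant ample line bundles.
\end{proof}

\end{document}
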